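\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title{Combinatorics of carries with arbitrary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $n$ numbers are added in base $b$ with ordinary or balanced digits, the carries form a Markov chain whose eigenvalues are powers of $1/b$. We allow any complete set of residues as digits, a case left open by Nakano and Sadahiro. The eigenvalues $1,1/b,\dots,1/b^n$ persist, and we give their eigenvectors. All other eigenvalues have modulus at most $\beta^{n-1}$, where $\beta<1$ is read off from the cycles of $t\mapsto bt \bmod 1$. Unless the digits are consecutive, $\beta>1/b$ and the largest of these moduli is $\beta^{n+o(n)}$. We also find the sharp threshold, $(1+o(1))k\log\Delta/c_b$ summands with $c_b$ explicit, beyond which the leading eigenvalues are $1,1/b,\dots,1/b^k$ for every digit set of diameter at most $\Delta$.
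\end{abstract}

\maketitle

\section{Introduction}

Any complete set of residues modulo $b$ can serve as the digits for arithmetic in base $b$. This paper asks how the choice affects the spectrum of the carries. As a first example, take $b=3$ with digits $-1,0,4$. Since $4+4=-1+3\cdot 3$, adding $4$ to itself leaves the digit $-1$ and carries $3$. With rows and columns in the order $-1,0,4$, the table of carries is
\[ \begin{pmatrix} -2&0&1\\ 0&0&0\\ 1&0&3\end{pmatrix}. \]

By a \emph{digit set} we mean a complete set $D\subset\Z$ of residues modulo $b\ge2$ with $0\in D$ and $\gcd D=1$. The last condition costs nothing, because a common factor of the digits just rescales the carries. The \emph{diameter} of $D$ is $\max D-\min D$. It equals $b-1$ exactly when the digits are consecutive. Now add $n\ge2$ numbers whose digits are independent and uniform on $D$. If the carry $i$ enters a column containing $X_1,\dots,X_n$, the outgoing carry $j$ is determined by
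\[ i+X_1+\dots+X_n=Y+bj,\qquad Y\in D. \]
The carries form a Markov chain started at $0$, with transition matrix $K$.

Holte \cite{Ho} diagonalized $K$ for the ordinary digits and called it an amazing matrix. Diaconis and Fulman \cite{DF} did so for the balanced digits $0,\pm1,\dots,\pm(b-1)/2$. For even $n$ they found the eigenvalues $1,1/b,\dots,1/b^n$, with eigenvectors given by the Foulkes characters and Eulerian idempotents of the hyperoctahedral group. Nakano and Sadahiro \cite{NS,NS2} covered all consecutive digit sets, and negative bases as well. At the end of \cite{NS} they point to the digits $-1,0,4$, for which further eigenvalues appear, and say that they have no information on these.

We show that $1,1/b,\dots,1/b^n$ are eigenvalues for every digit set, and we extend the eigenvector formulas of \cite{DF}. Our main results concern the \emph{remaining} eigenvalues. Let $\rho_n$ be their largest modulus. Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and put
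\begin{equation}\label{beta}
m(t)=\frac1b\sum_{d\in D}e(dt),\qquad \beta=\sup_O\Big(\prod_{t\in O}|m(t)|\Big)^{1/|O|},
\end{equation}
where $O$ runs over the cycles other than $\{0\}$ of $t\mapsto bt$ on $\R/\Z$. Theorem \ref{main} gives $\rho_n\le\beta^{n-1}$ for all $n$. If the digits are not consecutive, it also gives
\[ \lim_{n\to\infty}\rho_n^{1/n}=\beta>1/b. \]
So for large $n$, consecutive digits are the only ones with the spectrum found in \cite{DF}. For the digits $-1,0,4$ the limit is $\sqrt5/3$.

We then find how large the remaining eigenvalues can be. For $b\ge3$ put
\begin{equation}\label{cb}
c_b=\sum_{j\ge1}G(b^{-j}),\qquad G(y)=-\frac12\log\Big(1-\frac{4(b-1)}{b^2}\sin^2\pi y\Big).
\end{equation}
Theorem \ref{worst} shows that the maximum of $\rho_n$ over digit sets of diameter at most $\Delta$ is
\[ \exp\big(-(c_b+o(1))\,n/\log_b\Delta\big) \]
as $\Delta\to\infty$ and $n/\log\log\Delta\to\infty$. In particular, the number of summands needed to make $1/b$ the second largest eigenvalue for all these digit sets is asymptotic to $\log\Delta/c_b$.

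Several of the tools have a history outside the study of carries. Matrices with entries $P_{bj-i}$ are the transition operators of wavelet theory. The algebra in Sections \ref{amazing}--\ref{righteig} adapts the standard ``sum rule'' computations of that subject \cite{DL,JZ}, and we claim no novelty for the method. Cohen and Conze \cite{CC} related the regularity of wavelets to invariant measures of the doubling map, and Cohen and Daubechies \cite{CD} applied traces and determinants to such operators. For nonnegative weights, limits like ours belong to the theory of pressure; see \cite{FL}. The weights for carries are complex, and we need arithmetic to rule out cancellation. The modulus $b^L-1$ in our extremal example is borrowed from the slowly mixing walks of Chung, Diaconis and Graham \cite{CDG}. Recently Zhou \cite{Zh} proved a synchronization criterion for the carries that arise when ordinary digits are converted to a general complete residue system.

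Section \ref{amazing} computes $K$ and factors its characteristic polynomial. Sections \ref{lefteig} and \ref{righteig} treat the left and right eigenvectors for the powers of $1/b$. Section \ref{rest} finds the exponential size of the remaining eigenvalues, and Section \ref{slow} solves the extremal problem.

\section{Amazing matrix for arbitrary digits}\label{amazing}

Let $[x^k]f$ be the coefficient of $x^k$ in $f$, and put
\[ D(x)=\sum_{d\in D}x^d,\qquad P(x)=D(x)^nD(1/x)=\sum_zP_zx^z. \]
The exponents of $P$ run from $\ell_-=n\min D-\max D$ to $\ell_+=n\max D-\min D$. Since $D(x)$ vanishes at the $b$th roots of unity other than $1$, we can write
\[ D(x)=(1+x+\dots+x^{b-1})Q(x), \]
where $Q$ is a Laurent polynomial with integer coefficients and $Q(1)=1$. Thus
\[ P(x)=\Big(\frac{1-x^b}{1-x}\Big)^{n+1}a(x),\qquad a(x)=x^{1-b}Q(x)^nQ(1/x)=\sum_ca_cx^c. \]
The exponents of $a$ run from $\ell_-$ to $\ell'=\ell_+-(n+1)(b-1)$. Define
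\[ S=\{i\in\Z:\ell_-<(b-1)i\le\ell_+\},\qquad S'=\{i\in\Z:\ell_-<(b-1)i\le\ell'\}, \]
so that $0\in S$ and $|S|=|S'|+n+1$. Let $R$ be the integer matrix $(a_{bj-i})_{i,j\in S'}$.

\begin{theorem}\label{trans}
The transition probabilities are $K(i,j)=P_{bj-i}/b^n$, and the chain never leaves $S$. The eigenvalues of $K$ on $S$, with multiplicity, are $1,1/b,\dots,1/b^n$ together with the eigenvalues of $R/b^n$.
\end{theorem}

We call the eigenvalues of $R/b^n$ the remaining eigenvalues, and set $\rho_n=0$ if there are none. For consecutive digits $S'$ is empty, which recovers the known spectrum.

For a new example take $b=6$, $D=\{0,2,3,4,5,7\}$ and $n=2$. Then $Q(x)=1-x+x^2$, $S=\{-1,0,1,2\}$, and
\begin{equation}\label{ex6}
K=\frac1{36}\begin{pmatrix}3&15&18&0\\0&18&15&3\\1&10&22&3\\0&9&21&6\end{pmatrix},\qquad R=(6).
\end{equation}
The eigenvalues are $1,1/6,1/6,1/36$. Since $K-I/6$ has rank $3$, a carries matrix need not be diagonalizable.

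\begin{proof}
The chain moves from $i$ to $j$ exactly when $X_1+\dots+X_n-Y=bj-i$ for some digit $Y$, and this $Y$ is unique. That gives the formula. If $i\in S$ and $\ell_-\le bj-i\le\ell_+$, then $j\in S$.

Identify a row vector $v$ with $\sum v_ix^i$, and let $\psi(\sum c_kx^k)=\sum c_{bk}x^k$. Then $vK=b^{-n}\psi(Pv)$. Since $\psi(f(x^b)g(x))=f(x)\psi(g)$, we have
\begin{equation}\label{ideal}
\big((1-x)^{n+1}g\big)K=b^{-n}(1-x)^{n+1}\psi(ag).
\end{equation}
So the vectors $(1-x)^{n+1}g$ with $g$ supported on $S'$ form an invariant subspace of codimension $n+1$, on which $K$ acts as $R/b^n$. Its annihilator consists of the polynomial functions $f$ on $S$ of degree at most $n$. For such $f$,
\[ Kf(i)=b^{-n-1}\sum_{\omega^b=1}\omega^i\sum_zP_z\omega^zf\Big(\frac{i+z}b\Big). \]
The inner sum is zero for $\omega\ne1$, because $P$ vanishes to order at least $n+1$ at $\omega$. Hence
\begin{equation}\label{poly}
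Kf(i)=E\,f\big((i+Z)/b\big),
\end{equation}
where $Z$ takes the value $z$ with probability $P_z/b^{n+1}$. In the basis of monomials this map is triangular with diagonal $1,1/b,\dots,1/b^n$.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item Iterating $vK=b^{-n}\psi(Pv)$ shows that for all $i,j\in\Z$,
\begin{equation}\label{power}
K^r(i,j)=b^{-nr}[x^{b^rj-i}]\,P(x)P(x^b)\cdots P(x^{b^{r-1}}).
\end{equation}
This is the carries matrix in base $b^r$ for the complete residue system $D_r=D+bD+\dots+b^{r-1}D$.

\item For a given $n$, the spectrum does not detect whether the digits are consecutive. Let $n$ be even, let $b>4n+1$ be odd, and replace the balanced digit $-(b-3)/2$ by $(b+3)/2$. Then $S=\{-n/2,\dots,n/2\}$, so there are no remaining eigenvalues.
\end{enumerate}

\section{Left eigenvectors of the amazing matrix for arbitrary digits}\label{lefteig}

The left eigenvectors in \cite{DF} are differences of truncated powers. In general the powers are replaced by the polynomials
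\[ q_l(y)=[z^l]\;e^{yz}\prod_{k\ge1}a(e^{-z/b^k}). \]
Since $a(1)=1$, the polynomial $q_l$ has degree $l$.

\begin{theorem}\label{left}
Let $0\le j\le n$, and suppose that the eigenvalue $1/b^j$ is simple, that is, $b^{n-j}$ is not an eigenvalue of $R$. There is a unique function $g$ on $\Z$ which vanishes for $(b-1)k\le\ell_-$, equals $q_{n-j}(k)$ for $(b-1)k>\ell'$, and satisfies
\begin{equation}\label{geq}
\sum_ca_c\,g(bk-c)=b^{n-j}g(k)
\end{equation}
for $k\in S'$. The left eigenvector of $K$ for $1/b^j$ is
\[ v_j[i]=\sum_{r=0}^{n+1}(-1)^r\binom{n+1}{r}g(i-r). \]
\end{theorem}

For balanced digits, $g(k)$ is proportional to $(2k+n+1)^{n-j}$ when $2k+n+1>0$ and is zero otherwise. This is the formula of \cite{DF}. For the matrix \eqref{ex6} and $j=0$, the theorem gives $(57,1249,1881,313)/3500$.

\begin{proof}
The equations \eqref{geq} for $k\in S'$ form a linear system for the values of $g$ on $S'$, with invertible matrix $b^{n-j}I-R$. They also hold for all other $k$. If $(b-1)k\le\ell_-$, then $bk-c\le k$ whenever $a_c\ne0$, so both sides vanish. If $(b-1)k>\ell'$, then $bk-c>k$ whenever $a_c\neq0$, and we need
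\[ \sum_ca_cq_l(by-c)=b^lq_l(y). \]
This holds because the product $N(z)$ in the definition of $q_l$ satisfies $a(e^{-z})N(z)=N(bz)$.

Thus $\psi(ag)=b^{n-j}g$ for the nonzero Laurent series $g=\sum g(k)x^k$. By \eqref{ideal}, which is valid for such series, $v_j=(1-x)^{n+1}g$ satisfies $v_jK=b^{-j}v_j$. It is supported on $S$, because the $(n+1)$st difference of $q_{n-j}$ is zero.
\end{proof}

The stationary distribution also has a probabilistic description. Let $U_0,\dots,U_n$ be independent copies of $U=\sum_{k\ge1}d_kb^{-k}$, where the $d_k$ are independent uniform digits. The support of $U$ is the self-similar tile studied in \cite{GH}. Put
\[ W=U_1+\dots+U_n-U_0. \]

\begin{theorem}\label{stat}
The variable $W$ has a continuous density $\phi$, and $K^r(i,j)\to\phi(j)$ for all $i,j\in S$. If $n\ge b$, then $\phi(j)>0$ whenever $\ell_-<(b-1)j<\ell_+$.
\end{theorem}

\begin{proof}
Let $X$ be uniform on $D_r$, and let $V$ be independent and uniform on $[0,1]$. Then $(X+V)/b^r$ has density at most $1$ and is uniform modulo $1$. Letting $r\to\infty$ gives the same two properties for $U$. So $U_n-U_0$ has a continuous density $F$ with $F(0)>0$, the density $\phi$ is continuous, and $\sum_j\phi(j)=1$. Also $\phi(y)=0$ unless $\ell_-<(b-1)y<\ell_+$.

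With $Z$ independent of $W$, the variables $W$ and $(W+Z)/b$ have the same law. Thus $\phi(y)=b^{-n}\sum_zP_z\phi(by-z)$, and at integers $y$ this says $\phi K=\phi$. Convergence follows from $\rho_n<1$, which is proved independently in Theorems \ref{main} and \ref{worst}.

Now let $k=n-1\ge b-1$, let $\Delta$ be the diameter of $D$, and let $I=[\min D,\max D]/(b-1)$. The numbers $c=k\min D+l\Delta$ with $0\le l\le k$ are sums of $k$ digits, and the intervals $(kI+c)/b$ cover $kI$. Hence $U_1+\dots+U_k$ has support $kI$, and $\phi$ is positive on $kI+\{F>0\}$. The set $\{F>0\}$ contains $0$ and points arbitrarily close to $\pm|I|$. So $\phi$ is positive on the interior of $kI+[-|I|,|I|]=[\ell_-,\ell_+]/(b-1)$.
\end{proof}

{\it Remark:} For $n\ge b$, then, every state of $S$ is recurrent and occurs as a carry, with the possible exception of $\ell_+/(b-1)$. That state can be entered only from itself and contributes the eigenvalue $1/b^n$. So the large eigenvalues found below belong to the carries that actually occur.

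\section{Right eigenvectors of the amazing matrix for arbitrary digits}\label{righteig}

The right eigenvectors need no simplicity hypothesis. Let
\[ \Phi(z)=Ee^{zW}=\prod_{k\ge1}b^{-n-1}P(e^{z/b^k}). \]

\begin{theorem}\label{right}
For $0\le j\le n$, the polynomial $u_j(y)=[z^j]\,e^{yz}/\Phi(z)$, restricted to $S$, is a right eigenvector of $K$ with eigenvalue $1/b^j$.
\end{theorem}

For example, $u_1(y)=y-(n-1)\bar d/(b-1)$, where $\bar d$ is the mean digit. For balanced digits $\Phi(z)=(\sinh(z/2)/(z/2))^{n+1}$, and the $j$th right eigenvector of \cite{DF} is $(-2)^j\frac{n!}{(n-j)!}u_j$.

\begin{proof}
The polynomial $u_j$ has degree $j<|S|$, so it is nonzero on $S$. Since $\Phi(z)=\Phi(z/b)Ee^{zZ/b}$, we have $Ee^{z(y+Z)/b}/\Phi(z)=e^{yz/b}/\Phi(z/b)$. Take the coefficient of $z^j$ and apply \eqref{poly}.
\end{proof}

\section{Remaining eigenvalues of the amazing matrix for arbitrary digits}\label{rest}

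We now fix $D$ and let $n$ vary. Recall $\beta$ from \eqref{beta}.

\begin{theorem}\label{main}
Let $D$ be any digit set.
\begin{enumerate}
\item $\rho_n\le\beta^{n-1}$ for all $n\ge2$.
\item If $D$ is not consecutive, then $\beta>1/b$ and $\lim_{n\to\infty}\rho_n^{1/n}=\beta$.
\end{enumerate}
In particular, the nonzero eigenvalues of $K$, with multiplicity, are $1,1/b,\dots,1/b^n$ for infinitely many $n$ if and only if $D$ is consecutive.
\end{theorem}

For example, let $b=3$ and $D=\{-1,0,4\}$. Then $Q(x)=x^{-1}(1-x^2+x^3)$. With $c=\cos2\pi t$ and $h(t)=5+2\cos 2\pi t$, one checks that
\[ 5h(3t)-|Q(e(t))|^2h(t)=4c^2(9+2c-4c^2)\ge0. \]
So the geometric mean of $|Q|$ on any cycle is at most $\sqrt5$, with equality on $\{1/4,3/4\}$. By \eqref{tele} below, $\beta=\sqrt5/3$. Part 1 now shows that $1/3$ is the second largest eigenvalue for all $n\ge5$.

We prepare for the proof with some notation. Let $\Per_r$ be the set of the $b^r-1$ points $t\in\R/\Z$ with $b^rt=t$. Put
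\[ m_r(t)=\prod_{k=0}^{r-1}m(b^kt),\qquad Q_r(t)=\prod_{k=0}^{r-1}Q(e(b^kt)), \]
and for a cycle $O$ put $Q(O)=\prod_{t\in O}Q(e(t))$. The factors $(1-x^b)/(1-x)$ telescope around a nonzero cycle, so
\begin{equation}\label{tele}
Q_r(t)=b^rm_r(t)\qquad(0\ne t\in\Per_r).
\end{equation}
Set $\gamma=b\beta$. For a large prime $N$, the product of $Q$ over the primitive $N$th roots of unity is a nonzero integer, and it is a product of numbers $Q(O)$. Hence $\gamma\ge1$. As $Q_r(0)=1$, we get $|Q_r|\le\gamma^r$ on all of $\Per_r$.

\begin{lemma}\label{trace}
With $\theta$ running over the remaining eigenvalues,
\[ \Big|\sum_\theta\theta^r-\frac{b^r}{b^r-1}\sum_{0\ne t\in\Per_r}|m_r(t)|^2m_r(t)^{n-1}\Big|\le b^{-nr}. \]
\end{lemma}

\begin{proof}
Averaging over $(b^r-1)$st roots of unity in \eqref{power} gives
\[ \sum_{i\in\Z}K^r(i,i)=\frac{b^r}{b^r-1}\sum_{t\in\Per_r}|m_r(t)|^2m_r(t)^{n-1}. \]
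The only $i\notin S$ that can contribute is $\ell_-/(b-1)$, which contributes $b^{-nr}$ if it is an integer. The term $t=0$ is $\sum_{j\ge0}b^{-jr}$. Subtract $\sum_{j=0}^nb^{-jr}$ from both sides. The error is the difference of two numbers in $[0,b^{-nr}]$.
\end{proof}

The terms in Lemma \ref{trace} are complex, so a large term might be cancelled by others. The next two lemmas show that a cycle of nearly maximal weight has only finitely many competitors that could cancel it exactly. Let
\[ M=\exp\int_0^1\log|Q(e(t))|\,dt. \]
Jensen's formula gives $M\ge1$.

\begin{lemma}\label{mahler}
If $D$ is not consecutive, then $\gamma>M$.
\end{lemma}

\begin{proof}
Let $w(t)=|Q(e(t))|^2$. The operator $\mathcal Lh(t)=\frac1b\sum_{bs=t}w(s)h(s)$ acts on trigonometric polynomials of degree at most the diameter of $D$. As in Lemma \ref{trace}, the trace of $\mathcal L^r$ is the mean of $|Q_r|^2$ over $\Per_r$, which is at most $\gamma^{2r}$. So all eigenvalues of $\mathcal L$ have modulus at most $\gamma^2$. Brouwer's theorem, applied to $h\mapsto\mathcal Lh/\int\mathcal Lh$ on the nonnegative $h$ of integral $1$, gives such an $h$ with $\mathcal Lh=\lambda h$ and $0<\lambda\le\gamma^2$. The inequality of arithmetic and geometric means gives
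\[ \log\lambda+\log h(t)\ge\frac1b\sum_{bs=t}\log\big(w(s)h(s)\big). \]
Integrating, we find $\lambda\ge M^2$.

Suppose that $\gamma\le M$. Then equality holds throughout, so $\lambda=\gamma^2$ and
\begin{equation}\label{cob}
w(s)h(s)=\lambda h(bs)\quad\text{for all }s.
\end{equation}
The finite zero set of $h$ is therefore mapped into itself by $s\mapsto bs$. If it is nonempty, it contains a point $t$ of some $\Per_r$, where $h$ vanishes to some order $k\ge1$. Comparing leading terms at $t$ in $|Q_r(s)|^2h(s)=\lambda^rh(b^rs)$ gives $|Q_r(t)|^2=\lambda^rb^{kr}>\gamma^{2r}$, which is impossible. So $h>0$, and $s=0$ in \eqref{cob} gives $\lambda=1$.

Let $f(s)=b^{-2}|1+e(s)+\dots+e((b-1)s)|^2$, so that $|m|^2=wf$. Both $|m|^2$ and $f$ come from complete residue systems, so each sums to $1$ over the solutions of $bs=t$. Thus \eqref{cob} gives
\[ \frac1{h(t)}=\sum_{bs=t}\frac{f(s)}{h(s)}. \]
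For $t\ne0$ the right side is an average with strictly positive weights. The function $h$ attains its maximum or its minimum at some $t\ne0$. It then takes that value at all iterated preimages of $t$, which are dense. So $h$ is constant and $w=1$. This makes $Q$ a monomial and $D$ consecutive, a contradiction.
\end{proof}

\begin{lemma}\label{finite}
Let $\alpha$ be an algebraic number with $|\alpha|>M$. Then $Q(O)/\alpha^{|O|}$ is a root of unity for only finitely many cycles $O$.
\end{lemma}

\begin{proof}
Suppose there are infinitely many. Each consists of reduced fractions with one denominator $N$, and $N$ tends to infinity along a sequence of them. Identify $t$ with $e(t)$, and let $X$ be the union of the Galois conjugates of $O$ over $\Q(\alpha)$. Each conjugate $O'$ is a cycle with $|Q(O')|=|\alpha|^{|O'|}$. Hence the mean of $\log|Q|$ on $X$ is $\log|\alpha|$.

Let $k=[\Q(\alpha):\Q]$. The set $X$ contains at least a proportion $1/k$ of the reduced fractions with denominator $N$, and the full set of these fractions equidistributes as $N\to\infty$. So any weak limit of the uniform measures on $X$ is at most $k$ times Lebesgue measure. It is also invariant under $t\mapsto bt$, so by ergodicity it is Lebesgue measure. Since $\log|Q|$ is upper semicontinuous, $\log|\alpha|\le\log M$, a contradiction.
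\end{proof}

To exclude near cancellation we use a consequence of the subspace theorem, which goes back to Evertse \cite{Ev} and to van der Poorten and Schlickewei. A complete proof is in the appendix of \cite{FH}.

\begin{theorem}\label{subspace}
Let $\alpha_1,\dots,\alpha_k$ be nonzero algebraic integers such that no $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity, and suppose that $A=\max|\alpha_i|>1$. Let $c_1,\dots,c_k$ be nonzero algebraic numbers and let $\epsilon>0$. Then $|\sum_ic_i\alpha_i^N|\ge A^{(1-\epsilon)N}$ for all large $N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Delta$ be the diameter of $D$. By orthogonality, $\sum_{t\in\Per_r}|m_r(t)|^2$ is $(b^r-1)/b^{2r}$ times the number of pairs in $D_r\times D_r$ that are congruent modulo $b^r-1$. The set $D_r$ has $b^r$ elements and diameter $\Delta(b^r-1)/(b-1)$, so this sum is at most $1+\Delta/(b-1)$. As $\beta\ge1/b$, Lemma \ref{trace} gives $\sum_\theta\theta^r=O(\beta^{(n-1)r})$ as $r\to\infty$. The series $\sum_{r\ge1}z^r\sum_\theta\theta^r$ has a pole at $1/\theta$ for each nonzero $\theta$, and part 1 follows.

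For part 2, Lemma \ref{mahler} gives $\gamma>M\ge1$, so $\beta>1/b$. Fix $\gamma'$ with $M<\gamma'<\gamma$. Choose a cycle $O$ with $|Q(O)|>\gamma'^{|O|}$, and let $\alpha$ be an $|O|$th root of $Q(O)$. By Lemma \ref{finite}, only finitely many cycles $O'$ make $Q(O')/\alpha^{|O'|}$ a root of unity. Choose $r$ so that, for each of them, $|O'|$ divides $r$ and $Q(O')^{r/|O'|}=\alpha^r$. Then for every $t\in\Per_r$, either $Q_r(t)=\alpha^r$ or $Q_r(t)/\alpha^r$ is not a root of unity. The first case occurs for $t\in O$.

Consider
\[ \Sigma_n=\sum_{0\ne t\in\Per_r}|Q_r(t)|^2Q_r(t)^{n-1}. \]
Let $k$ be a common multiple of the orders of all roots of unity that occur as quotients of two values $Q_r(t)$. Fix $0\le c<k$ and write $n-1=kN+c$. Collect the terms with equal $Q_r(t)^k$ and discard those that vanish. What is left is a sum to which Theorem \ref{subspace} applies. The term in $(\alpha^{rk})^N$ survives, because its coefficient is a positive integer times $|\alpha|^{2r}\alpha^{rc}$. Since $|\alpha|>\gamma'$ and $c$ was arbitrary, $|\Sigma_n|\ge\gamma'^{\,rn}$ for all large $n$.

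By \eqref{tele} and Lemma \ref{trace},
\[ |S|\,\rho_n^r\ge b^{-r(n+1)}|\Sigma_n|-b^{-rn}. \]
As $|S|=O(n)$ and $\gamma'>1$, this gives $\liminf\rho_n^{1/n}\ge\gamma'/b$. Let $\gamma'\to\gamma$ and combine with part 1.
\end{proof}

{\it Remark:} The proof gives no effective bound on the $n$ beyond which remaining eigenvalues must be present. The second remark after Theorem \ref{trans} shows that no bound independent of the base is possible.

\section{Digit sets with the largest remaining eigenvalues}\label{slow}

In base $2$ every digit set is consecutive, so we fix $b\ge3$. Implied constants may depend on $b$. Let $\rho^*(n,\Delta)$ be the maximum of $\rho_n$ over the digit sets of diameter at most $\Delta$, and put $\Lambda=\log_b\Delta$. The constant $c_b$ was defined in \eqref{cb}. One has $c_3\approx0.611$, and $c_b\sim2\pi^2/b^3$ for large $b$.

\begin{theorem}\label{worst}
\leavevmode
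\begin{enumerate}
\item Every digit set of diameter at most $\Delta$ satisfies
\[ \log\frac1\beta\ge\frac1{b^4(\Lambda+1)}\qquad\text{and, for large $\Delta$,}\qquad\log\frac1\beta\ge\frac{c_b}{\Lambda+O(\log\Lambda)}. \]
\item If $\Delta\to\infty$ and $n/\log\log\Delta\to\infty$, then
\[ \log\frac1{\rho^*(n,\Delta)}\sim\frac{c_b\,n}{\Lambda}. \]
\end{enumerate}
\end{theorem}

The following threshold is an immediate consequence, using Theorem \ref{main}.

\begin{cor}
Fix $k\ge1$. Let $n_k(\Delta)$ be the least $n_0$ such that $\rho^*(n,\Delta)<1/b^k$ for all $n\ge n_0$. Then $n_k(\Delta)\sim k\log\Delta/c_b$ as $\Delta\to\infty$.
\end{cor}

For $t\in\R/\Z$ let $\fr t$ be its representative in $[-1/2,1/2)$, and let $\|t\|=|\fr t|$. Put $\delta(t)=\max_{d\in D}\|dt\|$, and call $\chi(t)=-\log|m(t)|$ the \emph{cost} of $t$. We have
\begin{equation}\label{pairs}
|m(t)|^2=1-\frac4{b^2}\sum_{\{d,d'\}\subseteq D}\sin^2\pi(d-d')t,
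\end{equation}
so $\chi(t)\ge8\delta(t)^2/b^2$. Set $\eta=2/(5b)$. Call $t$ \emph{quiet} if $\delta(t)\le\eta$, and \emph{loud} otherwise. A loud point costs at least $b^{-4}$. If $t$ is quiet, then $\fr{dbt}=b\fr{dt}$ for all $d\in D$, and so $\delta(bt)=b\delta(t)$.

Let $0\ne t\in\Per_r$. Write $t_k=b^kt$ for $k\in\Z$, with indices read modulo $r$, and let
\[ H(t)=\sum_{k=0}^{r-1}\chi(t_k)=-\log|m_r(t)|. \]
If every $t_k$ were quiet, then $\delta(t)=0$, and $\gcd D=1$ would give $t=0$. So some $t_k$ is loud, and the quiet indices fall into maximal blocks, which we call \emph{runs}. The next lemma bounds the cost of entering a run.

\begin{lemma}\label{entry}
Suppose that $t_{-1}$ is loud and $t_0,\dots,t_{l-1}$ are quiet.
\begin{enumerate}
\item If $1\le J\le l$, then $\sum_{j=1}^J\chi(t_{-j})\ge c_b-O(b^{-J})$.
\item If $l\ge\Lambda$, then $\chi(t_{-1})\ge l\log b$.
\end{enumerate}
\end{lemma}

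\begin{proof}
Put $\epsilon=\delta(t_0)\le\frac25b^{-l}$, and take $J=1$ for part 2. Let $y$ be a real representative of $t_{-J}$. Write $b^Jyd=\nu_d+\epsilon_d$ with $\nu_d\in\Z$ and $|\epsilon_d|\le\epsilon$. Then $\nu_0=0$, and $dt_{-j}=(\nu_d+\epsilon_d)/b^j$ modulo $1$ for $j\le J$.

As $t_{-1}$ is loud, the $\nu_d$ are not all divisible by $b$. So at least $b-1$ pairs have $\nu_d\not\equiv\nu_{d'}\pmod b$. For these pairs $\|(d-d')t_{-j}\|\ge(1-2\epsilon)b^{-j}$, and \eqref{pairs} gives $\chi(t_{-j})\ge G((1-2\epsilon)b^{-j})$. Since $G$ is smooth and $G(0)=0$, summing over $j$ proves part 1.

If $l\ge\Lambda$, then
\[ |d'\nu_d-d\nu_{d'}|=|d\epsilon_{d'}-d'\epsilon_d|\le2\Delta\epsilon<1. \]
So $\nu_d=qd$ for a single rational $q$. This $q$ is an integer because $\gcd D=1$, and it is not divisible by $b$. As $D$ is a complete residue system, $\sum_de(qd/b)=0$. Therefore $|m(t_{-1})|\le2\pi\epsilon/b\le b^{-l}$.
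\end{proof}

\begin{proof}[Proof of Theorem \ref{worst}, part 1]
Consider a loud index of cost $\chi$, followed by a run of length $l\ge0$. Then $l+1\le b^4(\Lambda+1)\chi$. This follows from $\chi\ge b^{-4}$ if $l<\Lambda$, and from Lemma \ref{entry} otherwise. Summing gives $r\le b^4(\Lambda+1)H(t)$, which is the first bound.

For the second bound take $J=\lceil\log_b\Lambda\rceil$. There are at most $b^4H(t)$ loud indices. Together with the runs shorter than $J$, they account for at most $Jb^4H(t)$ indices. By Lemma \ref{entry}, any other run has length at most $\Lambda/c_b+O(1)$ times the cost of the $J$ indices preceding it. These blocks of $J$ indices are disjoint modulo $r$. Hence $r\le(\Lambda/c_b+O(\log\Lambda))H(t)$.
\end{proof}

For the matching example, let $L\ge2$ and take
\begin{equation}\label{extremal}
p=b^L-1,\qquad D=\{1\}\cup\{0,p,2p,\dots,(b-2)p\}.
\end{equation}
This is a digit set of diameter less than $b^{L+1}$. If $pt=0$, then $m(t)=(b-1+e(t))/b$. So the number $w=m_L(1/p)$ satisfies
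\[ -\log|w|=\sum_{j=1}^LG(b^{L-j}/p)\longrightarrow c_b\qquad(L\to\infty). \]
This already shows that the constant $c_b$ in part 1 is best possible. To produce an eigenvalue when $n$ is small, we show that the cycles through $\pm1/p$ are strictly cheaper than their competitors.

\begin{lemma}\label{dominant}
For each $s\ge1$ there is $\epsilon>0$ with the following property. For the digits \eqref{extremal} with $L$ large, every nonzero $t\in\Per_{sL}$ that is not of the form $\pm b^k/p$ has $H(t)\ge sc_b+\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there are such points, along a sequence $L\to\infty$, with $H(t)\le sc_b+o(1)$. We pass to subsequences freely. The number of loud indices modulo $sL$ is bounded, and by part 2 of Lemma \ref{entry} every run has length at most $L$. We may assume that each run either has bounded length or is \emph{long}, meaning that its length tends to infinity.

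Counting indices shows that there are at least $s$ long runs modulo $sL$. Part 1 of Lemma \ref{entry}, with $J$ large and fixed, shows that there are at most $s$. Let their first indices be $k_i$, $i\in\Z$, in increasing order. Each gap $k_{i+1}-k_i$ is at most $L+O(1)$, and $s$ successive gaps sum to $sL$. So we may assume that $k_{i+1}-k_i=L+h_i$ with $h_i$ independent of $L$.

Fix $J$ so large that each $k_i-J$ lies in the preceding long run. The integers
\[ \nu_{i,d}=b^J\fr{dt_{k_i-J}}-\fr{dt_{k_i}} \]
are bounded, so we may assume that they too are independent of $L$. Since $\fr{dt_{k_i}}\to0$, for every fixed $j\ge0$ we have
\begin{equation}\label{limit}
dt_{k_i-j}\longrightarrow\nu_{i,d}/b^j\quad\text{in }\R/\Z.
\end{equation}
As in Lemma \ref{entry}, at least $b-1$ pairs have $\nu_{i,d}\not\equiv\nu_{i,d'}\pmod b$, so $\lim\chi(t_{k_i-j})\ge G(b^{-j})$ for $j\ge1$. The bound on $H(t)$ forces equality for all $i$ and $j$. For large $j$, equality in \eqref{pairs} requires $|\nu_{i,d}-\nu_{i,d'}|\le1$ for all $d,d'$.

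Put $x_i=\nu_{i,p}$ and $y_i=\nu_{i,1}$. Then $x_i$, $y_i$ and $x_i-y_i$ lie in $\{0,\pm1\}$. By \eqref{limit}, $\nu_{i,lp}=lx_i$ for $0\le l\le b-2$, so $x_i$ and $y_i$ are not both zero. Hence $|x_i+y_i|$ is $1$ or $2$. Now apply \eqref{limit} to the identity $t_{k+L}=pt_k+t_k$, with $k=k_i-j$ and $j$ large. This gives
\[ x_i+y_i=b^{-h_i}y_{i+1}. \]
Thus every $y_i$ is nonzero. Since $2$ is not a power of $b$, it follows that $x_i=0$ and $h_i=0$ for all $i$.

By \eqref{limit}, $pt_k\to0$ at the loud indices. So for large $L$ we have $\|pt_k\|\le\eta$ for all $k$, which forces $pt=0$. Then $t_{k_0}=t_{k_1}$. Following the run from $k_0$ to $k_1-J$ gives
\[ y_1=b^L\fr{t_{k_0}}-\fr{t_{k_1}}=p\fr{t_{k_1}}. \]
So $t_{k_1}=\pm1/p$, a contradiction.
\end{proof}

We also need bounds on the number of competing points and on the number of large eigenvalues.

\begin{lemma}\label{count}
For the digits \eqref{extremal}:
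\begin{enumerate}
\item $\sum_{t\in\Per_r}|m_r(t)|^h=O(1)$ if $h\ge b^4\log r$;
\item $\sum_\theta|\theta|^{2L}=O(n)$ if $n\ge b^4\log L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau(t)=b\fr t-\fr{bt}$, an integer taking at most $b+2$ values. To each $t\in\R/\Z$ attach the word whose letters are $(\tau(b^kt),\tau(pb^kt))$ for $0\le k<r$. A quiet point $b^kt$ gives the letter $(0,0)$. So if the word has $B$ other letters and $h\ge b^4\log r$, then $|m_r(t)|^h\le r^{-B}$. The sum of $r^{-B}$ over all words is at most $(1+(b+2)^2/r)^r=O(1)$. Since
\[ \fr t=\sum_{k=0}^{r-1}\tau(b^kt)b^{-k-1}+b^{-r}\fr{b^rt}, \]
a word comes from at most one point of $\Per_r$. This proves part 1.

Now take $r=L$. A word confines each of $\fr t$ and $\fr{pt}$ to an interval of length $b^{-L}$. The map $t\mapsto pt$ is injective on the first interval, so the word comes from a set of measure at most $b^{-L}/p$. Therefore $\int_0^1|m_L|^{2n+2}=O(b^{-2L})$.

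The interval $S$ has at most $(n+1)b^L$ elements, so each integer has the form $b^Lj-i$ for at most $n+1$ pairs $i,j\in S$. Schur's inequality, \eqref{power} and Parseval's identity give
\[ \sum_\theta|\theta|^{2L}\le\sum_{i,j\in S}K^L(i,j)^2\le(n+1)b^{2L}\int_0^1|m_L|^{2n+2}=O(n). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{worst}, part 2]
Part 1 and Theorem \ref{main} give
\[ \log(1/\rho^*)\ge(c_b-o(1))\,n/\Lambda. \]
For the reverse inequality use the digits \eqref{extremal} with $L=\lfloor\Lambda\rfloor-1$, so that $n/\log L\to\infty$.

Fix $s\ge3$ and apply Lemma \ref{trace} with $r=sL$. The $2L$ points $\pm b^k/p$ contribute
\[ 2L\,|w|^{s(n+1)}\cos\big(s(n-1)\arg w\big) \]
to the sum over $\Per_r$. Put $h=b^4\log r=o(n)$. By Lemmas \ref{dominant} and \ref{count}, the other nonzero points contribute
\[ O\big(e^{-(n+1-h)(sc_b+\epsilon)}\big)=o\big(|w|^{s(n+1)}\big). \]
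The error $b^{-nr}$ is also $o(|w|^{s(n+1)})$.

The same estimates hold with $2s$ in place of $s$. If $|\cos x|<1/2$, then $|\cos2x|>1/2$. So for large $L$ there is $s'\in\{s,2s\}$ with
\[ |w|^{s'(n+1)}\le\Big|\sum_\theta\theta^{s'L}\Big|\le\rho_n^{(s'-2)L}\sum_\theta|\theta|^{2L}=O\big(n\rho_n^{(s'-2)L}\big). \]
Taking logarithms,
\[ L\log(1/\rho_n)\le\frac s{s-2}\,(c_b+o(1))\,n. \]
Since $s$ is arbitrary and $L\sim\Lambda$, the proof is complete.
\end{proof}

{\it Remark:} The upper bound $\rho^*(n,\Delta)\le\exp(-(c_b-o(1))(n-1)/\Lambda)$ holds as $\Delta\to\infty$, uniformly in $n\ge2$. We have not proved a matching lower bound in the range $n=O(\log\log\Delta)$.

\end{document}
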